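\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\RMlt}{RMlt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\disc}{disc}
\newcommand{\GamL}{\mathrm{\Gamma L}}
\newcommand{\GamSp}{\mathrm{\Gamma Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Determinants of spread sets]{Determinants of spread sets and right multiplication groups of quasifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The determinants of a spread set of semilinear maps of $\F_q^n$ have product $(-1)^n$, and certain of their power sums vanish. We use this to sharpen Nagy's classification of the right multiplication groups of finite quasifields in both of its nonsolvable infinite families. In characteristic $2$ we determine all linear groups that contain a spread set: they are $A_7\le\GL(4,2)$ and the groups containing a transitive subgroup of $\GamL(1,2^d)$. We also show that $\SL(n,q)$ contains no spread set if $q$ is not a prime or $nq$ is odd. The symplectic family is restricted, but not eliminated.
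\end{abstract}

\maketitle

\section{Introduction}

A finite \textit{translation plane} can be given by a \textit{quasifield}, or equivalently by a set of matrices. Let $Q$ be a right quasifield of order $p^d$, with $p$ prime. The maps $x\mapsto x\cdot a$, $a\neq0$, lie in $\GL(d,p)$ and form a \textit{spread set}, that is, a sharply transitive set on the nonzero vectors. They generate the \textit{right multiplication group} $\RMlt(Q)$, which is therefore a transitive linear group.

G.~P.~Nagy \cite{Nagy} asked which transitive linear groups arise in this way, and settled the question for the exceptional ones. Besides the subgroups of $\GamL(1,p^d)$, his list contains two infinite families: all groups with a normal subgroup $\SL(n,q)$, and, for odd $q$, all groups with a normal subgroup $\Sp(2m,q)$. It puts no condition on the position of $\RMlt(Q)$ between this normal subgroup and its normalizer.

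This paper supplies such conditions. They come from two identities for the determinants of a spread set. For even $q$ the outcome is that $\RMlt(Q)$ is transitive on the nonzero vectors of the top exterior power of $\F_q^n$. In particular, the only $\F_q$-linear right multiplication group containing $\SL(n,q)$ is $\GL(n,q)$. Conversely, this transitivity guarantees a spread set, and we obtain the complete list of the subgroups of $\GL(d,2)$ that contain one. For odd $q$ we exclude, among other groups, $\SL(n,q)$ for all odd $n$, both $\SL(n,q)$ and $\Sp(2m,q)$ for all nonprime $q$, and the whole symplectic family for infinitely many pairs $(m,q)$. The results are collected in Section~\ref{sec:main}.

The closest earlier results concern the case $n=2$. In the language of partial ovoids, De Beule and G\'acs \cite{DBG} and De Beule \cite{DB} excluded spread sets from $\SL(2,q)$ for odd nonprime $q$. Bamberg and Mattheus \cite{BM} recently did so for all primes $q\geq13$. Corollary~\ref{co:excl} extends the first result to every dimension. In higher dimension, M\"uller and Nagy \cite{MN} excluded the symplectic groups of even characteristic. Solvable right multiplication groups were studied by Kallaher \cite{Kallaher}.

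Summing a modular representation over a sharply transitive set is an idea going back to O'Nan \cite{ONan}; see also \cite{GM,MN}, and \cite{BM}, where symmetric powers are used. We apply it to one-dimensional factors of the well-known filtration of the functions on $\F_q^n$, for which see \cite{BS}. Our second identity is a transfer argument combined with Wilson's theorem. The examples are built from known spreads.

We do not decide whether the symplectic family occurs at all, and in particular the group $\Sp(4,3)$ remains open. Proposition~\ref{pr:integer} shows that for $\F_q$-linear groups in this family our condition exhausts the divisibility method of \cite{MN}.

\section{Spread sets of semilinear maps}

Throughout, $q=p^h$, $n\geq2$, $V=\F_q^n$ and $V^*=V\setminus\{0\}$. Maps act on the right, and \textit{transitive} means transitive on $V^*$ unless another set is named.

A set of $q^n-1$ invertible additive maps of $V$ is a spread set if and only if the difference of any two distinct members is invertible. If $S$ is a spread set and $g\in S$, then $Sg^{-1}$ is a spread set containing $1$. The spread sets containing $1$ are exactly the sets of nonzero right multiplications of quasifields. Hence a group contains a spread set if and only if it contains the right multiplication group of a quasifield on $V$.

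Fix a basis of $V$. An element $g\in\GamL(n,q)$ has the form $xg=x^{p^s}A$, where $s=s(g)\in\Z/h\Z$, $A\in\GL(n,q)$, and the power is taken coordinatewise. We write $\det g=\det A$. The basis identifies the line $\Lambda=\bigwedge^nV$ with $\F_q$, and $g$ acts on $\Lambda$ by
\[ cg=c^{p^{s(g)}}\det g. \]
The group $\SL(n,q)$ acts trivially on $\Lambda$. If $g$ is not linear, then $\det g$ depends on the basis: in a basis with exterior product $c\in\Lambda^*=\Lambda\setminus\{0\}$ it equals $cg/c$.

We identify $\Z/h\Z$ with $\{0,\ldots,h-1\}$, and for a subset $I$ we put
\[ k(I)=(p-1)\sum_{i\in I}p^i. \]
We call $I$ \textit{proper} if $0<|I|<h$; then $0<k(I)<q-1$. Note that $p^sk(I)\equiv k(I+s)\pmod{q-1}$.

\begin{definition}
A group $G\leq\GamL(n,q)$ is \emph{admissible} if every orbit $O$ of $G$ on $\Lambda^*$ satisfies the following conditions.
\begin{enumerate}
\item[(A)] $\sum_{c\in O}c^{k(I)}=0$ for every proper $I$.
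\item[(B)] If $nq$ is odd, then $|O|$ is even.
\end{enumerate}
\end{definition}

This does not depend on the basis. For $G\leq\GL(n,q)$ the orbits are the cosets of $D=\det G$. In that case (A) says that $|D|$ divides none of the numbers $k(I)$ with $I$ proper, and (B) says that $|D|$ is even when $nq$ is odd.

For $n=2m$, we denote by $\GamSp(2m,q)$ the group of semilinear similarities of a symplectic form $\beta$. Its elements satisfy $\beta(xg,yg)=\mu(g)\beta(x,y)^{p^{s(g)}}$, where $\mu(g)\in\F_q^*$ is the \textit{multiplier}. In a symplectic basis, $\det g=\mu(g)^m$.

\section{Finite transitive linear groups}

We use two classification results. The first is the case $p=2$ of Hering's theorem; see \cite[Appendix 1]{Liebeck}.

\begin{theorem}\label{th:hering}
Let $G\leq\GL(d,2)$ be transitive. Up to conjugacy, one of the following holds.
\begin{enumerate}
\item $G\leq\GamL(1,2^d)$.
\item $\SL(n,q)\trianglelefteq G\leq\GamL(n,q)$, with $n\geq2$ and $q^n=2^d$.
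\item $G\leq\GamSp(2m,q)$, with $m\geq2$ and $q^{2m}=2^d$.
\item $d=4$ and $G\cong A_7$.
\end{enumerate}
\end{theorem}

Here (3) covers the groups with a normal subgroup $\Sp(2m,q)$, $G_2(q)'$ or $A_6$. The second result is the one we improve.

\begin{theorem}[Nagy {\cite[Theorem 8.1]{Nagy}}]\label{th:nagy}
Let $G$ be the right multiplication group of a quasifield of order $p^d$. Then one of the following holds.
\begin{enumerate}
\item $G\leq\GamL(1,p^d)$.
\item $\SL(n,q)\trianglelefteq G\leq\GamL(n,q)$, with $n\geq2$ and $q^n=p^d$.
\item $p$ is odd and $\Sp(2m,q)\trianglelefteq G\leq\GamSp(2m,q)$, with $m\geq2$ and $q^{2m}=p^d$.
\item $G$ belongs to an explicit finite list of exceptional groups. For $p=2$ this list consists of $A_7\leq\GL(4,2)$, which does occur.
\end{enumerate}
\end{theorem}

\section{Non-existence results}

In this section, $S$ denotes a spread set contained in $\GamL(n,q)$. As an element of $\F_q$, its size $|S|=q^n-1$ equals $-1$. We begin with a known identity, cf.\ \cite{Glynn}.

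\begin{lemma}\label{lm:det}
Let $B\in\GL(n,q)$. In the ring $\F_q[Z_1,\ldots,Z_n]/(Z_1^p,\ldots,Z_n^p)$ we have
\[ \prod_{j=1}^n\Bigl(\sum_{l=1}^nB_{lj}Z_l\Bigr)^{p-1}=(\det B)^{p-1}\prod_{l=1}^nZ_l^{p-1}. \]
\end{lemma}
\begin{proof}
Linear substitutions preserve the ideal $(Z_1^p,\ldots,Z_n^p)$. The part of degree $n(p-1)$ of the quotient is spanned by $\prod_lZ_l^{p-1}$, so $\GL(n,q)$ acts on it by a homomorphism to $\F_q^*$. This homomorphism is trivial on transvections, since they have order $p$. On diagonal matrices it agrees with $\det^{p-1}$. These two kinds of elements generate $\GL(n,q)$.
\end{proof}

\begin{proposition}\label{pr:sum}
For every proper $I$ and every $c\in\Lambda^*$, we have
\[ \sum_{g\in S}(cg)^{k(I)}=0. \]
\end{proposition}
\begin{proof}
For $i\in\Z/h\Z$ and $1\leq j\leq n$, consider the function $z_{ij}(x)=x_j^{p^i}$ on $V$. The monomials in the $z_{ij}$ with all exponents at most $p-1$ are the functions $x_1^{b_1}\cdots x_n^{b_n}$ with $0\leq b_j\leq q-1$. They form a basis of the space of functions $V\to\F_q$, and we call them \textit{reduced}. Let $\mathcal{F}_{<w}$ be the span of the reduced monomials of degree less than $w$ in the $z_{ij}$. Since $z_{ij}^p=z_{i+1,j}$, a monomial of degree $w$ that is not reduced lies in $\mathcal{F}_{<w}$.

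Put $w=n(p-1)|I|$ and
\[ M_I=\prod_{i\in I}\prod_{j=1}^nz_{ij}^{p-1}=(x_1\cdots x_n)^{k(I)}. \]
If $xg=x^{p^s}A$, then $z_{ij}(xg)=\sum_lA_{lj}^{p^i}z_{i+s,l}(x)$. For each $i\in I$ we apply Lemma~\ref{lm:det} to the matrix $(A_{lj}^{p^i})$ and the variables $z_{i+s,l}$. This gives
\begin{equation}\label{eq:top}
M_I(xg)\equiv(\det g)^{k(I)}M_{I+s(g)}(x)\pmod{\mathcal{F}_{<w}}.
\end{equation}

The function $x\mapsto\sum_{g\in S}M_I(xg)$ is identically zero. Indeed, $M_I(0)=0$, and for $x\neq0$ sharp transitivity yields
\[ \sum_{g\in S}M_I(xg)=\sum_{y\in V}M_I(y)=\Bigl(\sum_{t\in\F_q}t^{k(I)}\Bigr)^n=0, \]
because $0<k(I)<q-1$. The monomials $M_J$ with $|J|=|I|$ are linearly independent modulo $\mathcal{F}_{<w}$. Summing \eqref{eq:top} over $S$, we find that for each such $J$,
\[ \sum_{g\in S,\ I+s(g)=J}(\det g)^{k(I)}=0. \]
As $(cg)^{k(I)}=c^{k(I+s(g))}(\det g)^{k(I)}$, it remains to multiply by $c^{k(J)}$ and sum over $J$.
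\end{proof}

\begin{proposition}\label{pr:prod}
In every basis of $V$ we have $\prod_{g\in S}\det g=(-1)^n$. Equivalently, $\prod_{g\in S}(cg/c)=(-1)^n$ for all $c\in\Lambda^*$.
\end{proposition}
\begin{proof}
For a point $P$ of the projective space of $V$, let $e_P\in P$ be the vector whose first nonzero coordinate is $1$. For $g\in\GamL(n,q)$, define $\lambda(g,P)\in\F_q^*$ by $e_Pg=\lambda(g,P)e_{Pg}$, and put $\tau(g)=\prod_P\lambda(g,P)$.

We claim that $\tau(g)=\det g$. On $\GL(n,q)$ the map $\tau$ is a homomorphism, so it is trivial on transvections. For $g=\mathrm{diag}(1,\ldots,1,a)$, the factor belonging to $P=\langle(0,\ldots,0,1)\rangle$ is $a$, and all other factors are $1$. Thus the claim holds on $\GL(n,q)$. The map $x\mapsto x^{p^s}$ permutes the vectors $e_P$, so the claim holds in general.

Let $\theta=(q^n-1)/(q-1)$ be the number of points. For fixed $P$, the vectors $e_Pg$, $g\in S$, run through $V^*$. Hence $\lambda(g,P)$ takes each value in $\F_q^*$ exactly $\theta$ times. The product of the elements of $\F_q^*$ is $-1$, so
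\[ \prod_{g\in S}\det g=\prod_P\prod_{g\in S}\lambda(g,P)=(-1)^{\theta^2}. \]
For odd $q$ we have $\theta\equiv n\pmod2$, and for even $q$ we have $-1=1$.
\end{proof}

\begin{proposition}\label{pr:adm}
Let $S\subseteq G\leq\GamL(n,q)$. Then $G$ is admissible. If $q$ is even, then for all $c,c'\in\Lambda^*$ the number of $g\in S$ with $cg=c'$ is odd; in particular, $G$ is transitive on $\Lambda^*$.
\end{proposition}
\begin{proof}
Every $g\in S$ permutes each orbit $O$ of $G$ on $\Lambda^*$. Propositions \ref{pr:sum} and \ref{pr:prod} therefore give
\[ 0=\sum_{c\in O}\sum_{g\in S}(cg)^{k(I)}=-\sum_{c\in O}c^{k(I)}
\quad\text{and}\quad
(-1)^{n|O|}=\prod_{g\in S}\prod_{c\in O}\frac{cg}{c}=1. \]
These are (A) and (B).

Let $q$ be even. As $I$ runs through the proper sets, $k(I)$ runs through $1,\ldots,q-2$. Fix $c$, and let $n_a$ be the number of $g\in S$ with $cg=a$. Then $\sum_{a\in\F_q^*}(n_a-1)a^k=0$ for $1\leq k\leq q-2$ by Proposition~\ref{pr:sum}, and for $k=0$ because $q^n-q$ is even. The Vandermonde matrix $(a^k)$ is invertible, so $n_a=1$ in $\F_q$ for all $a$.
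\end{proof}

\begin{corollary}\label{co:excl}
A group $G\leq\GamL(n,q)$ contains no spread set in each of the following cases.
\begin{enumerate}
\item In some basis, the determinants of all elements of $G$ lie in one proper subfield of $\F_q$.
\item $nq$ is odd and, in some basis, the determinants of the elements of $G$ generate a group of odd order.
\item $n=2m$, $G\leq\GamSp(2m,q)$, and all multipliers lie in one proper subfield of $\F_q$.
\item $n=2m$, $G\leq\GamSp(2m,q)$, and $m$ is divisible by $(p^t-1)/(p-1)$ for some divisor $t>1$ of $h$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (2) follows from Proposition~\ref{pr:prod}. For the other parts, it suffices to find a proper $I$ with $(\det g)^{k(I)}=1$ for all $g\in G$, since then Proposition~\ref{pr:sum} with $c=1$ gives $-1=0$.

In (1), let $p^e$ be the order of the subfield and take $I=\{0,\ldots,e-1\}$, so that $k(I)=p^e-1$. Part (3) is a special case of (1), as $\det g=\mu(g)^m$. In (4), take $I=\{0,t,\ldots,h-t\}$. Then $k(I)=(p-1)(q-1)/(p^t-1)$, so $q-1$ divides $m\,k(I)$.
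\end{proof}

The next lemma is the argument of M\"uller and Nagy \cite{MN}. We repeat it because we need to allow scalar multiples.

\begin{lemma}\label{lm:speven}
If $q$ is even and $m\geq2$, then $\GamSp(2m,q)$ contains no spread set.
\end{lemma}
\begin{proof}
Let $B$ be the point set of an elliptic quadric whose polar form is $\beta$, and let $C$ be the point set of a nondegenerate line. Both $|B|=(q^m+1)(q^{m-1}-1)/(q-1)$ and $|C|=q+1$ are odd. For $g\in\GamSp(2m,q)$ the line $Cg$ is nondegenerate, so $|B\cap Cg|\in\{0,2\}$. A spread set $S$ has exactly $q-1$ elements mapping a given point to a given point. Thus $\sum_{g\in S}|B\cap Cg|=(q-1)|B||C|$ would be odd, a contradiction.
\end{proof}

\section{Existence results}

We first recall how generalized Andr\'e spread sets arise, cf.\ \cite{Kallaher}.

\begin{lemma}\label{lm:andre}
Every transitive subgroup $H$ of $\GamL(1,p^d)$ contains a spread set.
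\end{lemma}
\begin{proof}
The normal subgroup $Z=H\cap\GL(1,p^d)$ is semiregular, say with $t$ orbits, and $H/Z$ is cyclic. If $yZ$ generates $H/Z$, then $y$ permutes these orbits in a single cycle. Hence $Z\cup yZ\cup\cdots\cup y^{t-1}Z$ is sharply transitive.
\end{proof}

In the next two proofs we identify $V$ with the field $F=\F_{q^n}$, and write $N$ for the norm $F\to\F_q$. Multiplication by $b\in F$ has determinant $N(b)$.

\begin{proposition}\label{pr:even}
Let $q$ be even and $\SL(n,q)\leq G\leq\GamL(n,q)$. If $G$ is transitive on $\Lambda^*$, then $H=G\cap\GamL(1,q^n)$ is transitive on $V^*$.
\end{proposition}
\begin{proof}
The group $\GamL(1,q^n)$ contains linear maps of every nonzero determinant and induces every automorphism of $\F_q$. So $\GamL(n,q)=\GamL(1,q^n)\SL(n,q)$ and $G=H\SL(n,q)$. It follows that $H$ is transitive on $\Lambda^*$.

The map $x\mapsto x^2$ of $F$ acts on $\Lambda$ as $c\mapsto\gamma c^2$ for some $\gamma\neq0$, and so it fixes $c_0=\gamma^{-1}$. Therefore the surjection
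\[ F^*\to\Lambda^*,\qquad a\mapsto N(a)c_0, \]
commutes with the action of $\GamL(1,q^n)$. Thus $H$ permutes its fibres transitively. Finally, $H$ contains the multiplications by elements of norm $1$, and these are transitive on each fibre.
\end{proof}

\begin{proposition}\label{pr:GL}
For $q\geq4$, the group $\GL(n,q)$ is the right multiplication group of a quasifield.
\end{proposition}
\begin{proof}
We change one axis of an Andr\'e spread. For $b\in F$, let $xR_b=bx^q$ if $N(b)=1$, and $xR_b=bx$ otherwise. Since $N(xR_b)=N(b)N(x)$, the differences $R_b-R_{b'}$ with $b\neq b'$ are invertible. Fix $u$ with $N(u)\neq0,1$. Then $\{R_b-R_u\mid b\neq u\}$ is a spread set. It contains the multiplications by $q^n-1-(q^n-1)/(q-1)$ elements of $F^*$, which is more than half of them. Multiply the spread set by the inverse of one of these, and let $G\leq\GL(n,q)$ be the group generated by the result. Then $G$ is a right multiplication group containing the Singer group $F^*$ and the map $g:x\mapsto x^q-ux$.

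By Kantor's theorem \cite{KantorSinger}, a subgroup of $\GL(n,q)$ that contains a Singer cycle has a naturally embedded normal subgroup $\GL(n/e,q^e)$ for some $e\mid n$. So $G$ normalizes the corresponding field $K\cong\F_{q^e}$ of endomorphisms. The centralizer of $K$ in $F^*$ has order at least $(q^n-1)/n>q^{n/2}-1$, so it lies in no proper subfield of $F$. Hence $K$ centralizes $F$, and $K\subseteq F$.

Now $g$ is semilinear over $K$: for every $\lambda\in K$ there is $\lambda'\in K$ with
\[ \lambda^qx^q-u\lambda x=\lambda'(x^q-ux)\qquad\text{for all }x\in F. \]
As $n\geq2$, this forces $\lambda^q=\lambda'=\lambda$. Thus $e=1$ and $G=\GL(n,q)$.
\end{proof}

For odd $q$ there are spread sets with much smaller determinant groups. The following passage from $q$-clans to spreads is due to Baker, Ebert and Penttila \cite{BEP}; we keep track of the determinants.

\begin{lemma}\label{lm:clan}
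Let $r$ be an odd prime power, and let $f_t$, $t\in\F_r$, be quadratic forms on $\F_r^2$. Assume that $f_0=0$ and that $t\mapsto f_t(v)$ is a bijection of $\F_r$ for every $v\neq0$. For $t\neq0$, let $\delta_t$ be either square root of $\disc f_t/\disc f_1$. Then $\GL(2,r)$ contains a spread set whose determinants are the $\delta_t$.
\end{lemma}
\begin{proof}
The forms $f_t$ with $t\neq0$ are anisotropic, hence equivalent. So $f_t(v)=f_1(vg_t)$ for some $g_t\in\GL(2,r)$ with $(\det g_t)^2=\delta_t^2$. Multiplying $g_t$ by a reflection of $f_1$ if necessary, we may assume that $\det g_t=\delta_t$. The group $T=\mathrm{SO}(f_1)$ is regular on each nonzero level set of $f_1$. For $v,w\neq0$ there is exactly one $t\neq0$ with $f_1(vg_t)=f_1(w)$. Thus $\bigcup_{t\neq0}g_tT$ is a spread set.
\end{proof}

\begin{proposition}\label{pr:odd}
An admissible group $G$ with $\SL(n,q)\leq G\leq\GL(n,q)$ contains a spread set in each of the following cases.
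\begin{enumerate}
\item $q=3$.
\item $q=9$ and $n$ is even.
\item $q\in\{5,7\}$ and $n\equiv2\pmod4$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $q=3$ and $n$ is odd, then (B) gives $G=\GL(n,3)$, which contains a Singer group. So let $n=2m$ and $r=q^m$. We regard $\GL(2,r)$ as a subgroup of $\GL(n,q)$. The determinant over $\F_q$ is then the norm of the determinant over $\F_r$.

Let $X^2-aX+1$ be irreducible over $\F_r$. The nonzero scalars and the matrices with this characteristic polynomial form a Hall spread set in $\GL(2,r)$. All its determinants are squares. In cases (1) and (2), $\det G$ contains all nonzero squares of $\F_q$; for $q=9$ this is condition (A). So $G$ contains this spread set.

In case (3), $m$ is odd. We apply Lemma~\ref{lm:clan} to the Fisher--Thas--Walker clan and to Kantor's monomial clan, see \cite{KantorGQ}:
\begin{align*}
q=5:&\quad f_t=tx^2+3t^2xy+3t^3y^2, & \disc f_t&=-3t^4,\\
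q=7:&\quad f_t=5tx^2-5t^3xy+t^5y^2, & \disc f_t&=5t^6.
\end{align*}
For $y=0\neq x$, the map $t\mapsto f_t(x,y)$ is clearly bijective. Let $y\neq0$. In the first case $9yf_t=(x+3ty)^3-x^3$, and $r\equiv2\pmod3$. In the second case $f_t=y^2D_5(t,x/y)$, where the Dickson polynomial $D_5(t,a)=t^5-5at^3+5a^2t$ permutes $\F_r$ because $\gcd(5,r^2-1)=1$, see \cite[Theorem 7.16]{LN}. So the lemma applies, with $\delta_t=\pm t^{(q-1)/2}$ in both cases.

The norm of $t^{(q-1)/2}$ to $\F_q$ is $\pm1$, and the norm of $-1$ is $-1$. We can therefore choose the signs so that every $\delta_t$ has norm $1$. The resulting spread set lies in $\SL(n,q)$.
\end{proof}

Let $P_g$ be the permutation matrix of $g$ on $V^*$, and let $J$ be the all-one matrix. A spread set in $G$ is a $\{0,1\}$-solution of
\begin{equation}\label{eq:J}
\sum_{g\in G}x_gP_g=J.
\end{equation}
The divisibility arguments of \cite{MN} work by showing that \eqref{eq:J} has no integer solution. The following result marks their limit.

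\begin{proposition}\label{pr:integer}
Let $q$ be odd, $m\geq2$ and $\Sp(2m,q)\leq G\leq\GL(2m,q)$. If $G$ is admissible, then \eqref{eq:J} has an integer solution.
\end{proposition}
\begin{proof}
The subgroup $\SL(2,q^m)$ of $\Sp(2m,q)$ is transitive with stabilizers of order $q^m$, so its permutation matrices sum to $q^mJ$. It therefore suffices to solve \eqref{eq:J} over the local ring $R=\Z_{(p)}$. As $|V^*|$ is a unit of $R$, the permutation module $R[V^*]$ is the direct sum of the constants and the module $Y$ of functions with sum zero.

Consider the filtration in the proof of Proposition~\ref{pr:sum}. Its quotients are direct sums of modules $E_\lambda$, where $\lambda=(\lambda_0,\ldots,\lambda_{h-1})$ and $E_\lambda$ is spanned by the reduced monomials of degree $\lambda_i$ in $z_{i1},\ldots,z_{in}$ for each $i$. By the description of the composition factors in \cite{CSX}, $E_\lambda$ has no trivial composition factor for $\Sp(2m,q)$ unless every $\lambda_i$ is $0$ or $2m(p-1)$. In the latter case $E_\lambda$ is spanned by some $M_I$, and $G$ acts on it through $\det^{k(I)}$. By (A), this action is trivial only for $|I|\in\{0,h\}$. So the functions on $V$ have exactly two trivial composition factors. These are accounted for by the zero vector and by the constants on $V^*$. Hence $Y/pY$ has none.

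Every simple module of the image of $RG$ in $\mathrm{End}(Y)$ is a composition factor of $Y/pY$. It follows that the augmentation ideal of $RG$ maps onto this image, and so contains an element $a$ that acts on $Y$ as the identity. Then $|V^*|(1-a)$ acts on $R[V^*]$ as $J$.
\end{proof}

\section{The right multiplication groups}\label{sec:main}

We can now state the sharpened classification.

\begin{theorem}\label{th:main}
Let $Q$ be a right quasifield of order $p^d$ and $G=\RMlt(Q)$. Then one of the following holds, where $q=p^h$, $n\geq2$ and $q^n=p^d$.
\begin{enumerate}
\item $G\leq\GamL(1,p^d)$.
\item $p=2$, $\SL(n,q)\trianglelefteq G$, and $G$ is transitive on the nonzero vectors of $\bigwedge^n\F_q^n$. If $G$ is $\F_q$-linear, then $G=\GL(n,q)$. This group occurs for all $n\geq2$ and $q\geq4$.
\item $p$ is odd, $\SL(n,q)\trianglelefteq G$, and $G$ is admissible. In particular, the determinants of the elements of $G$ generate the field $\F_q$, and $G\neq\SL(n,q)$ unless $q=p$ and $n$ is even.
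\item $p$ is odd, $n=2m\geq4$, $\Sp(2m,q)\trianglelefteq G$, and $G$ is admissible. The multipliers of the elements of $G$ generate the field $\F_q$, so $G\neq\Sp(2m,q)$ unless $q=p$. Moreover, $m$ is not divisible by $(p^t-1)/(p-1)$ for any divisor $t>1$ of $h$.
\item $G$ is one of the exceptional groups of Theorem~\ref{th:nagy}(4).
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{pr:adm} and Corollary~\ref{co:excl} to cases (2) and (3) of Theorem~\ref{th:nagy}. A linear group that contains $\SL(n,q)$ and is transitive on $\Lambda^*$ equals $\GL(n,q)$. The existence statement is Proposition~\ref{pr:GL}.
\end{proof}

For $p=2$, the conditions of the theorem describe exactly the groups that contain a right multiplication group.

\begin{theorem}\label{th:two}
For a subgroup $G$ of $\GL(d,2)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ contains a spread set.
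\item[(b)] Up to conjugacy, $G$ is a transitive subgroup of $\GamL(1,2^d)$; or $\SL(n,q)\trianglelefteq G$ with $n\geq2$, $q^n=2^d$, and $G$ is transitive on $\Lambda^*$; or $d=4$ and $G\cong A_7$.
\item[(c)] $G$ contains a conjugate of a transitive subgroup of $\GamL(1,2^d)$, or $d=4$ and $G\cong A_7$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). Then $G$ is transitive and Theorem~\ref{th:hering} applies. Its case (3) is impossible by Lemma~\ref{lm:speven}, and in its case (2) the group is transitive on $\Lambda^*$ by Proposition~\ref{pr:adm}. This proves (b). Proposition~\ref{pr:even} shows that (b) implies (c). Finally, (c) implies (a) by Lemma~\ref{lm:andre} and Theorem~\ref{th:nagy}(4).
\end{proof}

For the special linear groups themselves, the question is now decided in odd dimension and in characteristics $2$ and $3$.

\begin{corollary}
The group $\SL(n,q)$ contains no spread set if $q$ is not a prime, or if $nq$ is odd. It contains one if $q=2$, if $q=3$ and $n$ is even, and if $q\in\{5,7\}$ and $n\equiv2\pmod4$.
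\end{corollary}
\begin{proof}
Use Corollary~\ref{co:excl}, Proposition~\ref{pr:odd}, and a Singer group for $q=2$.
\end{proof}

Three remarks conclude the paper.
\begin{enumerate}
\item For odd $q$, the subfield condition of Corollary~\ref{co:excl}(1) is nearly sharp. Let $q=q_0^2$ and let $\nu\in\F_q$ be a nonsquare. Lemma~\ref{lm:clan}, applied to the Kantor--Knuth clan $f_t=tx^2-\nu t^{q_0}y^2$, gives a spread set in $\GL(2,q)$ with $(\det g)^2\in\F_{q_0}$ for all its members. On the other hand, admissibility is not always sufficient: $\SL(2,p)$ is admissible, but it contains no spread set for $p\geq13$ by \cite{BM}.
\item We do not know whether case (4) of Theorem~\ref{th:main} ever occurs. By Proposition~\ref{pr:integer}, excluding $\Sp(2m,p)$ for odd $p$ requires more than the integral unsolvability of \eqref{eq:J}.
\item Theorem~\ref{th:two} determines the groups that \textit{contain} a spread set. We have not determined which of the groups in Theorem~\ref{th:main}(2) that are not $\F_q$-linear are \textit{generated} by one.
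\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BEP} R.~D. Baker, G.~L. Ebert and T. Penttila, Hyperbolic fibrations and $q$-clans, \textit{Des. Codes Cryptogr.} 34 (2005), 295--305.

\bibitem{BM} J. Bamberg and S. Mattheus, There are no sharply transitive subsets of $\SL(2,q)$ for $q\geq13$, arXiv:2608.17371 (2026).

\bibitem{BS} M. Bardoe and P. Sin, The permutation modules for $\GL(n+1,\F_q)$ acting on $\mathbb{P}^n(\F_q)$ and $\F_q^{n+1}$, \textit{J. London Math. Soc.} 61 (2000), 58--80.

\bibitem{CSX} D.~B. Chandler, P. Sin and Q. Xiang, The permutation action of finite symplectic groups of odd characteristic on their standard modules, \textit{J. Algebra} 318 (2007), 871--892.

\bibitem{DB} J. De Beule, On large maximal partial ovoids of the parabolic quadric $Q(4,q)$, \textit{Des. Codes Cryptogr.} 68 (2013), 3--10.

\bibitem{DBG} J. De Beule and A. G\'acs, Complete arcs on the parabolic quadric $Q(4,q)$, \textit{Finite Fields Appl.} 14 (2008), 14--21.

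\bibitem{Glynn} D.~G. Glynn, The modular counterparts of Cayley's hyperdeterminants, \textit{Bull. Austral. Math. Soc.} 57 (1998), 479--492.

\bibitem{GM} T. Grundh\"ofer and P. M\"uller, Sharply 2-transitive sets of permutations and groups of affine projectivities, \textit{Beitr\"age Algebra Geom.} 50 (2009), 143--154.

\bibitem{Kallaher} M.~J. Kallaher, The multiplicative groups of quasifields, \textit{Canad. J. Math.} 39 (1987), 784--793.

\bibitem{KantorSinger} W.~M. Kantor, Linear groups containing a Singer cycle, \textit{J. Algebra} 62 (1980), 232--234.

\bibitem{KantorGQ} W.~M. Kantor, Some generalized quadrangles with parameters $q^2,q$, \textit{Math. Z.} 192 (1986), 45--50.

\bibitem{LN} R. Lidl and H. Niederreiter, \textit{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Liebeck} M.~W. Liebeck, The affine permutation groups of rank three, \textit{Proc. London Math. Soc.} 54 (1987), 477--516.

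\bibitem{MN} P. M\"uller and G.~P. Nagy, On the non-existence of sharply transitive sets of permutations in certain finite groups, \textit{Adv. Math. Commun.} 5 (2011), 303--308; arXiv:1005.1598.

\bibitem{Nagy} G.~P. Nagy, Linear groups as right multiplication groups of quasifields, \textit{Des. Codes Cryptogr.} 72 (2014), 153--164; arXiv:1210.1652.

\bibitem{ONan} M.~E. O'Nan, Sharply 2-transitive sets of permutations, in: \textit{Proceedings of the Rutgers Group Theory Year, 1983--1984}, Cambridge University Press, 63--67.

\end{thebibliography}

\end{document}
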